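\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Def}[subsection]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\n}{\nabla}
\newcommand{\bu}{\bullet}
\newcommand{\one}{\mathbf 1}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
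\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\even}{{\operatorname{even}}}
\newcommand{\odd}{{\operatorname{odd}}}
\newcommand{\triv}{{\operatorname{trivial}}}
\newcommand{\Rep}{\operatorname{Rep}(\pi_1(M),\CC^n)}
\newcommand{\rat}{\rho_{\operatorname{an}}}
\newcommand{\rtt}{\rho_{\varepsilon,\mathfrak o}}

\begin{document}

\title{A Combinatorial Formula for the Refined Analytic Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the refined analytic torsion of Braverman and Kappeler, including its sign, from a triangulation. For every complex representation of the fundamental group, its ratio with the Farber-Turaev torsion is a limit of quotients of finite determinants, built from the coboundary and the cup product. The convergence is exponential, and in general no finite formula of this kind is exact. The theorem extends to pairs of representations on good orbifolds.

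As applications, we prove that the refined analytic torsion is invariant under orientation preserving homeomorphisms, and we obtain a determinant formula for the volume of a closed hyperbolic 3-manifold.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that $M$ is a closed connected oriented manifold of odd dimension $d=2r-1$ and that $E_\alpha$ is the flat bundle defined by a representation $\alpha\in\Rep$. The line $\Det(H^\bu(M,E_\alpha))$ contains the refined analytic torsion $\rat(\alpha)$ of Braverman and Kappeler \cite{BK1,BK2}. It also contains the Farber-Turaev torsion $\rtt(\alpha)$, which depends on an Euler structure $\varepsilon$ and a cohomological orientation $\mathfrak o$, cf.\ \cite{FT}. The Ray-Singer type theorem of Braverman and Kappeler \cite[Th.~5.11]{BK3} says that on a connected component $\mathcal C$ of $\Rep$
\begin{equation}\label{E:BK}
 \frac{\rat(\alpha)}{\rtt(\alpha)}\ =\ e^{i\theta^{\mathcal C}}\cdot r_{\mathcal C}\cdot\det\alpha(\beta_\varepsilon),
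\end{equation}
where $\beta_\varepsilon\in H_1(M,\ZZ)$. The constant $\theta^{\mathcal C}$ is left undetermined, and $r_{\mathcal C}$ is defined by means of the $\eta$-invariant. Thus, unlike the Cheeger-M\"uller theorem \cite{Ch,Mu}, formula \eqref{E:BK} does not compute the analytic torsion from a triangulation. The purpose of this paper is to give such a computation.

\subsubsection*{The combinatorial formula}
Let $K$ be a smooth triangulation of $M$. On the cochains of its universal cover we have the coboundary $\partial$ and its transpose $\partial^*$. For even $k$, define an operator $S_K$ from $k$-cochains to $(d-k)$-cochains as follows. If $[v_0,\dots,v_d]$ is a $d$-simplex, then the matrix entry of $S_K$ from $[v_0,\dots,v_k]$ to $[v_k,\dots,v_d]$ is
\begin{equation}\label{E:S}
 \pm\, i^{\,r+k+1}\,\frac{k!\,(d-k)!}{(d+1)!},
\end{equation}
with the plus sign when $[v_0,\dots,v_d]$ is positively oriented. Entries between simplices which do not span a $d$-simplex vanish. Twisting by $\alpha$, we obtain a map
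\[
 F_K(\alpha)\ =\ \partial+\partial^*+S_K:\ C^\even(K,\alpha)\longrightarrow C^\odd(K,\alpha).
\]
We take its determinant in the bases given by lifts of the simplices which represent $\varepsilon$. Let $K_j$ be the standard subdivisions of $K$, cf.\ Subsection~\ref{SS:subdiv}, and let $\one_n$ be the trivial representation of dimension $n$. Our main result is that, for every $\alpha\in\Rep$,
\begin{equation}\label{E:limit}
 \frac{\rat(\alpha)}{\rtt(\alpha)}\ =\ \omega_n\cdot\lim_{j\to\infty}\frac{\det F_{K_j}(\one_n)}{\det F_{K_j}(\alpha)}.
\end{equation}
Here $\omega_n$ is a fourth root of unity which does not depend on $\alpha$. It is read off from $\mathfrak o$ and the intersection form of $M$, cf.\ Subsection~\ref{SS:trivial}. The representation need not be acyclic, and its component need not contain a unitary representation. In particular, \eqref{E:limit} determines both constants in \eqref{E:BK} on every component.

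We also estimate the error for a single triangulation. Let $\#K$ be the number of simplices of $K$, let $|\gamma|$ be the length of the shortest based edge loop representing $\gamma\in\pi_1(M)$, and let $\ell(K)$ be the length of the shortest non-contractible edge loop. There are constants $c,C>0$, depending only on $d$ and on a bound for the number of simplices at a vertex, with the following property. If $\#K\le e^{c\,\ell(K)}$ and $\|\alpha(\gamma)\|=O(e^{c|\gamma|})$, then
\begin{equation}\label{E:error}
 \frac{\rat(\alpha)}{\rtt(\alpha)}\ =\ \omega_n\cdot e^{\delta}\cdot\frac{\det F_K(\one_n)}{\det F_K(\alpha)},
 \qquad |\delta|\le C\,n\,e^{-c\,\ell(K)}.
\end{equation}

Both formulas follow from Theorem~\ref{T:main}, which involves no Euler structure. That theorem holds on good orbifolds, where a nowhere vanishing vector field need not exist. There it computes the quotient of the torsions of two representations whose restrictions to each isotropy group are equivalent.

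\subsubsection*{Sharpness}
One would like to have an exact identity on a single triangulation. We show that this is impossible: for the Heisenberg 3-manifold, no quotient of determinants of matrices over $\CC[\pi_1(M)]$ can replace the limit in \eqref{E:limit}, cf.\ Proposition~\ref{P:nofinite}. The exponential order of the error in \eqref{E:error} is attained on the circle. Our constants depend on the number of simplices at a vertex, and we make no claim about iterated barycentric subdivisions.

\subsubsection*{Sketch of the proof of formula \eqref{E:limit}}
By Poincar\'e duality, $\partial+\partial^*+S_K$ is invertible on the $\ell^2$-cochains of the universal cover. Its inverse decays exponentially on the scale of the mesh. So, when the mesh is small, the inverse can be twisted by a non-unitary representation. The de Rham complex has a bounded model with an operator of the same type, and the torsion of this model converges to $\rat$ after division by the torsion of $\one_n$. We join the two operators by a path of invertible operators with exponential decay. The variation of the torsion along this path is a trace. The traces for $\alpha$ and for $\one_n$ differ only by the contributions of non-contractible loops, and these are exponentially small.

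\subsubsection*{Applications: topological invariance and hyperbolic volume}
Our argument works for bi-Lipschitz triangulations. Together with a theorem of Sullivan, it shows that $\rat(\alpha)$ is invariant under orientation preserving homeomorphisms, cf.\ Theorem~\ref{T:top}. If $M$ is a hyperbolic 3-manifold and $\alpha$ is a lift of its holonomy to $SL_2(\CC)$, then the absolute value of \eqref{E:limit} gives
\begin{equation}\label{E:vol}
 \Vol(M)\ =\ 2\pi\,\lim_{j\to\infty}\,\Big|\,\log|\det F_{K_j}(\alpha)|-\log|\det F_{K_j}(\one_2)|\,\Big|.
\end{equation}

\subsubsection*{Related works}
The problem of finding the constant in \eqref{E:BK} was raised in \cite[\S14]{BK1}. For components containing a unitary representation, Huang \cite{Hu} expressed $\theta^{\mathcal C}$ through the $\eta$-invariant, modulo $\pi/2$ in general and modulo $\pi$ in the acyclic case. Burghelea and Haller \cite{BH}, Su and Zhang \cite{SZ}, and Cappell and Miller \cite{CM} proved Cheeger-M\"uller theorems for complex valued torsions by the Witten deformation. By \cite{BK4,BK5}, these theorems describe the square of the ratio \eqref{E:BK} in terms of the $\eta$-invariant. Thus the sign is lost, and the answer still contains a spectral invariant. We do not use these results.

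The approximation of analytic invariants by means of Whitney forms goes back to Dodziuk and Patodi \cite{DP} and M\"uller \cite{Mu}. The pairing \eqref{E:S} is Whitney's cup product, studied by Ranicki and Sullivan \cite{RS} and by Wilson \cite{Wi}. The operator $\partial+\partial^*+S$ and the criterion for its invertibility are taken from the theory of Hilbert-Poincar\'e complexes of Higson and Roe \cite{HR}, which builds on work of Mishchenko. Our torsion of a Fredholm complex is close to the perturbation vectors of Carey and Pincus \cite{CP}. In lattice gauge theory it has long been known that the determinant of a massive fermion produces a Chern-Simons term \cite{CL}, and $S_K$ may be regarded as such a mass.

\section{The Refined Analytic Torsion}

In this section we fix our conventions, which are those of \cite{BK2,BK3}, and put the definition of the torsion in a relative form which makes sense on orbifolds.

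\subsection{The setting}
Let $X$ be a connected oriented manifold without boundary, of dimension $d=2r-1$. Let a discrete group $G$ act on $X$ smoothly, properly and cocompactly, preserving the orientation, and put $M=X/G$. By the {\em manifold case} we mean the case where $X$ is the universal cover of a closed manifold and $G=\pi_1(M)$.

For $\alpha:G\to GL_n(\CC)$, let $\Omega^\bu(M,E_\alpha)$ be the complex of $G$-invariant $\CC^n$-valued forms on $X$. We write $\n$ for the exterior differential and $H^\bu(M,E_\alpha)$ for the cohomology. Two representations $\alpha,\beta$ are {\em locally equivalent} if $\tr\alpha(\gamma)=\tr\beta(\gamma)$ for every $\gamma\in G$ which has a fixed point. In the manifold case this means only that their dimensions agree.

\subsection{Determinant lines}\label{SS:det}
Let $V^\bu=V^0\oplus\dots\oplus V^d$ be finite dimensional. Bases $\mathbf v_j$ of the spaces $V^j$ define an element $\langle\mathbf v\rangle$ of the line $\Det(V^\bu)=\bigotimes_j(\Lambda^{\rm top}V^j)^{(-1)^j}$.

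Given a finite dimensional complex $(C^\bu,\partial)$, choose cocycles $\mathbf h_j$ representing a basis of $H^j$ and a basis $\mathbf a_j$ of a complement of $\Ker\partial$ in $C^j$. Let $h_j$ and $a_j$ be their cardinalities, and put $\mathbf c_j=(\partial\mathbf a_{j-1},\mathbf h_j,\mathbf a_j)$. The isomorphism $\phi:\Det(C^\bu)\to\Det(H^\bu)$ of \cite[\S2.4]{BK2} is given by
\[
 \phi\langle\mathbf c\rangle=(-1)^{\mathcal N}\langle\mathbf h\rangle,\qquad
 \mathcal N=\frac12\sum_j a_j\big(a_j+(-1)^{j+1}\big).
\]
If $\Gamma$ is an involution of $C^\bu$ with $\Gamma C^j=C^{d-j}$, choose bases with $\mathbf v_{d-j}=\Gamma\mathbf v_j$, put $z_j=\dim C^j$, and set
\[
 c_\Gamma=(-1)^{\mathcal R}\langle\mathbf v\rangle,\qquad
 \mathcal R=\frac12\sum_{j<r}z_j\big(z_j+(-1)^{r+j}\big).
\]

\subsection{The odd signature operator}
Fix an invariant metric $g$ on $X$. On $k$-forms put $\Gamma=i^r(-1)^{k(k+1)/2}*$, and let
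\[
 \n^\sharp=\Gamma\n\Gamma,\qquad \B=\Gamma\n+\n\Gamma.
\]
On scalar forms $\n^\sharp$ is the adjoint $\n^*$. The operator $\B$ preserves the parity of forms and commutes with $\Gamma$ and $\n$, and $\B^2=\n\n^\sharp+\n^\sharp\n$.

Let $\B_\alpha$ denote $\B$ acting on $\Omega^\bu(M,E_\alpha)$. With respect to a Hermitian metric on $E_\alpha$ it is a bounded perturbation of a self-adjoint elliptic operator. So its eigenvalues lie in a horizontal strip, and $\sum_{\lambda\ne0}|\lambda|^{-p}<\infty$ for large $p$. We always count eigenvalues with algebraic multiplicities. There is a decomposition
\begin{equation}\label{E:Hodge}
 \Omega^\bu(M,E_\alpha)\ =\ Z^\bu_\alpha\oplus\Omega^\bu_+\oplus\Omega^\bu_-.
\end{equation}
Here $Z_\alpha^\bu$ is the generalized kernel of $\B_\alpha^2$, a finite dimensional $\Gamma$-invariant subcomplex which carries all the cohomology. On its spectral complement, $\Omega_+^\bu$ and $\Omega_-^\bu$ are the images of the $L^2$-bounded projections $\n^\sharp\n\B_\alpha^{-2}$ and $\n\n^\sharp\B_\alpha^{-2}$. Let $\B_\alpha^\pm$ be the restriction of $\B_\alpha$ to $\Omega_\pm^\even$. For $\RE s$ large, put
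\[
 \zeta_\alpha(s)=\sum_{\lambda\in\spec\B^+_\alpha}\lambda^{-s}\ -\sum_{\lambda\in\spec(-\B^-_\alpha)}\lambda^{-s},
\]
where $\theta<\arg\lambda<\theta+2\pi$ for an Agmon angle $\theta\in(-\pi,0)$. In the manifold case the refined analytic torsion is
\begin{equation}\label{E:rat}
 \rat(\alpha)\ =\ e^{-\zeta_\alpha'(0)}\cdot e^{i\pi n\eta_\triv}\cdot\phi_{Z_\alpha}(c_\Gamma),
\end{equation}
where $2\eta_\triv$ is the value at zero of the $\eta$-function of $\B$ on even scalar forms on $M$.

\begin{Def}
The relative refined analytic torsion of two locally equivalent representations is
\[
 \rat(\alpha,\beta)\ =\ e^{-(\zeta_\alpha-\zeta_\beta)'(0)}\cdot\phi_{Z_\alpha}(c_\Gamma)\otimes\phi_{Z_\beta}(c_\Gamma)^{-1}.
\]
\end{Def}

Lemma~\ref{L:zeta} shows that $\zeta_\alpha-\zeta_\beta$ is regular at zero. In the manifold case, $\rat(\alpha,\beta)=\rat(\alpha)\otimes\rat(\beta)^{-1}$.

\section{The Torsion of a Complex with an Odd Isomorphism}

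In this section we replace the involution $\Gamma$ by an arbitrary isomorphism from the even part of a complex to its odd part. The resulting torsion is also defined for some infinite dimensional complexes.

\subsection{The element defined by an isomorphism}
Put $\chi_j(V)=\sum_{k\le j}(-1)^{j-k}\dim V^k$ and
\[
 \mathcal Q(V)=\frac12\sum_{j=0}^d\chi_j(V)\big(\chi_j(V)+(-1)^{j+1}\big).
\]
Bases $\mathbf v_j$, listed in the order of increasing degree, give bases of $V^\even$ and $V^\odd$. For an isomorphism $F:V^\even\to V^\odd$, the element
\[
 [F]\ =\ (-1)^{\mathcal Q(V)}\,(\det F)^{-1}\,\langle\mathbf v\rangle\ \in\ \Det(V^\bu)
\]
does not depend on the bases.

\begin{Lem}\label{L:sign}
Let $\Gamma$ be an involution as in Subsection~\ref{SS:det}. Then
\begin{equation}\label{E:nu}
 [\,i\Gamma\,]=i^{-\nu}c_\Gamma,\qquad\text{where}\quad
 \nu=\sum_{k\ \even}(d-2k)z_k=\sum_k(-1)^{k+1}k\,z_k.
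\end{equation}
\end{Lem}

\begin{proof}
Let $z=\dim C^\even=\sum_{j<r}z_j$. In bases with $\mathbf v_{d-j}=\Gamma\mathbf v_j$, the map $\Gamma$ reverses the order of the blocks. Hence its determinant is $(-1)^p$ with $p=\sum_{j<k<r}z_jz_k$. Since $\chi_d=0$ and $\chi_{d-1-j}=\chi_j$, only the term $j=r-1$ contributes to $\mathcal Q$ modulo 2. Expanding this term, we get
\[
 \mathcal Q\ \equiv\ p+\frac12\sum_{j<r}z_j\big(z_j+(-1)^{j+1}\big)\ \equiv\ p+\mathcal R+(r-1)z \pmod 2.
\]
Thus $[i\Gamma]=i^{-z}(-1)^{(r-1)z}c_\Gamma=i^{-dz}c_\Gamma$. Finally, $\nu\equiv dz$ modulo 4.
\end{proof}

\subsection{Fredholm complexes}\label{SS:Fred}
Let $(V^\bu,b)$ be a finite complex of Hilbert spaces with bounded differential, whose cohomology lies in degrees $0,\dots,d$. We write $A\sim A'$ if $A-A'$ is of trace class. Suppose that we are given a bounded operator $b^\sharp$ of degree $-1$ and an isomorphism $F:V^\even\to V^\odd$ with
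\[
 (b^\sharp)^2=0,\qquad bb^\sharp+b^\sharp b\sim1,\qquad F\sim(b+b^\sharp)|_{V^\even}.
\]
A {\em splitting} is an operator $\kappa\sim b^\sharp$ of degree $-1$ such that $\kappa^2=0$, $b\kappa b=b$ and $\kappa b\kappa=\kappa$. Splittings exist. Indeed, the generalized kernel of $\Delta=bb^\sharp+b^\sharp b$ is a finite dimensional complex, and on its spectral complement we can take $\kappa=b^\sharp\Delta^{-1}$.

Given a splitting, $\Pi=1-b\kappa-\kappa b$ is a projection of finite rank. We identify its image with the cohomology $H^\bu$. Since $F$ has index zero, there is an isomorphism $\Theta:H^\even\to H^\odd$. The operator $T=(b+\kappa+\Theta\Pi)|_{V^\even}$ is invertible and $T\sim F$. Using the Fredholm determinant, we set
\[
 \rho(b,F)\ =\ \det(F^{-1}T)\cdot[\Theta]\ \in\ \Det(H^\bu).
\]

\begin{Lem}\label{L:Fred}
The element $\rho(b,F)$ is independent of $\kappa$ and $\Theta$. It has the following properties.
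\begin{enumerate}
\item If $F'\sim F$ is invertible, then $\rho(b,F)=\det(F^{-1}F')\,\rho(b,F')$.
\item If $U\sim1$ is a unipotent operator of degree zero, then $U_*\rho(b,F)=\rho(UbU^{-1},F)$.
\item The element is not changed by adding an acyclic direct summand on which $F=b+\kappa$ for a splitting $\kappa$.
\item If $V^\bu$ is finite dimensional and lies in degrees $0,\dots,d$, then $\rho(b,F)=\phi([F])$.
\end{enumerate}
\end{Lem}

\begin{proof}
Independence of $\Theta$ is clear. For two splittings $\kappa_0,\kappa_1$, put $U=b\kappa_0+\Pi_1\Pi_0+\kappa_1b$. Then $U\sim1$. This operator preserves the filtration $\IM b\subset\Ker b\subset V$ and induces the identity on the successive quotients. So it is unipotent, and its even and odd parts have determinant 1. Moreover, $Ub=bU$, $U\kappa_0=\kappa_1U$ and $U\Pi_0=\Pi_1U$. Therefore $T_1=UT_0U^{-1}$ and $\det(T_0^{-1}T_1)=1$.

Properties (1) and (3) follow from the definition. Property (2) follows from (1), because $U_*\rho(b,F)=\rho(UbU^{-1},UFU^{-1})$.

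For (4) we must show that $\phi([T])=[\Theta]$. Use the bases $\mathbf c_j$ of Subsection~\ref{SS:det} adapted to the splitting. Moving the vectors $\mathbf h_k$ to the front of the even and of the odd basis, we find that $\det T=(-1)^p\det\Theta$, where $p=\sum_{j<k}a_jh_k$. On the other hand, $\chi_j(V)=a_j+\chi_j(H)$. Hence
\[
 \mathcal Q(V)-\mathcal Q(H)\ =\ \mathcal N+\sum_ja_j\chi_j(H)\ \equiv\ \mathcal N+p\pmod2,
\]
where we used that $\sum h_k$ is even. The signs therefore cancel.
\end{proof}

\section{The Combinatorial Counterpart of the Refined Torsion}

In this section we define the torsion of a triangulation and specify when a triangulation is fine enough for a given representation.

\subsection{Triangulations}
A {\em $G$-complex} is a connected oriented combinatorial $d$-manifold $K$ without boundary, with a proper cocompact simplicial action of $G$ which preserves the orientation. Its {\em valence} is the largest number of simplices containing a vertex, and $\#K$ is the number of orbits of simplices. We give the polyhedron $|K|$ the path metric in which all simplices are regular with unit edges.

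A {\em triangulation} of $X$ is a $G$-complex together with an equivariant, orientation preserving, bi-Lipschitz homeomorphism $|K|\to X$. Every smooth invariant triangulation is an example. In the manifold case we denote a triangulation of $M$ and its lift by the same letter.

Let $\dist$ be the graph metric on the set of simplices in which two distinct simplices are adjacent if they meet. Put
\[
 \ell(K)=\inf\dist(\sigma,\gamma\sigma),\qquad \V_K(c)=\sup_\sigma\sum_\tau e^{-c\dist(\sigma,\tau)},
\]
where the infimum is over all simplices $\sigma$ and all $\gamma\in G$ without fixed points. Thus $1\le\ell(K)\le\infty$. In the manifold case $\ell(K)$ is the number defined in the introduction.

\begin{Def}
A $G$-complex $K$ is {\em $c$-fine} for $\alpha$ if, for one and hence for every simplex $\sigma$,
\begin{gather}
 \sup_{\gamma\in G}\ \|\alpha(\gamma)\|\,e^{-c\dist(\sigma,\gamma\sigma)}<\infty,\label{E:F1}\\
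 \#K\cdot\V_K(c)<e^{c\,\ell(K)}.\label{E:F2}
\end{gather}
\end{Def}

These conditions become weaker as $c$ increases. Since $\#K\ge2$, they imply that $\ell(K)>c^{-1}\log2$. Applying \eqref{E:F1} to the powers of $\gamma$, we bound the spectral radius of $\alpha(\gamma)$ and obtain
\begin{equation}\label{E:char}
 |\tr\alpha(\gamma)|\le n\,e^{c\dist(\sigma,\gamma\sigma)}\qquad\text{for all }\sigma\text{ and }\gamma.
\end{equation}

\subsection{Standard subdivisions}\label{SS:subdiv}
Let $K_0=K$ and let $K_1$ be the barycentric subdivision. Order the vertices $v_0,\dots,v_d$ of each $d$-simplex of $K_1$ by the dimensions of the corresponding simplices of $K$. We write $\mu_v$ for barycentric coordinates. For $j\ge1$, the complex $K_j$ is obtained by cutting each simplex of $K_1$ along the hyperplanes
\[
 \mu_{v_p}+\mu_{v_{p+1}}+\dots+\mu_{v_q}\in2^{1-j}\ZZ,\qquad p\le q.
\]
This is the edgewise subdivision, cf.\ \cite{EG}. It is invariant, and $K_{j+1}$ subdivides $K_j$. The valence of $K_j$ is bounded in terms of $d$ and the valence of $K$. After dilation by $2^j$ only finitely many shapes of simplices occur. So $|K_j|$ is bi-Lipschitz to the $2^j$-fold dilation of $|K|$, with a constant depending only on $d$.

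\begin{Lem}\label{L:fine}
\begin{enumerate}
\item For any $K$, $\alpha$ and $c>0$, the complex $K_j$ is $c$-fine for $\alpha$ when $j$ is large, locally uniformly in $\alpha$. Moreover, $\inf_j2^{-j}\ell(K_j)>0$.
\item There is $c_1=c_1(d)>0$, and for every $c_0>0$ there is $c=c(c_0,d)>0$, with the following property. If $K$ is $c$-fine for $\alpha$, then every $K_j$ is $c_0$-fine for $\alpha$, and $\ell(K_j)\ge c_12^j\ell(K)$.
\item If the action is free, $c\le1$ and $\#K\le e^{c\,\ell(K)/10}$, then \eqref{E:F2} holds.
\end{enumerate}
\end{Lem}

\begin{proof}
In this proof $C$ denotes constants depending only on $d$. For $x\in\sigma$ and $y\in\tau$, the path distance $|x-y|$ satisfies
\[
 |x-y|\le\dist(\sigma,\tau)+1,\qquad \dist(\sigma,\tau)\le C(|x-y|+1).
\]
The second inequality holds because two sufficiently close points lie in the open star of a common vertex. Let $\lambda_0$ be the infimum of $|x-\gamma x|$ over $x\in|K|$ and $\gamma$ without fixed points. It is positive, since the action is proper and cocompact. We obtain
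\begin{equation}\label{E:ell}
 \ell(K)\le C(\lambda_0+1),\qquad \ell(K_j)\ge C^{-1}2^j\lambda_0.
\end{equation}
Send each simplex $\sigma'$ of $K_j$ to its {\em carrier} $\sigma$, the smallest simplex of $K$ containing it. The fibres of this map have at most $C2^{jd}$ elements, and
\[
 \dist(\sigma',\tau')\ \ge\ \max\big\{\dist(\sigma,\tau),\ C^{-1}2^j(\dist(\sigma,\tau)-C)\big\}.
\]

(1) By the Milnor-\v Svarc lemma, \eqref{E:F1} holds for $K$ with some exponent $h$, which can be chosen locally uniformly in $\alpha$. Since the valence is finite, we may assume that $\V_K(h)<\infty$. For large $j$ we have $c\dist(\sigma',\tau')\ge h(\dist(\sigma,\tau)-C)$. Then \eqref{E:F1} holds for $K_j$, and $\#K_j\cdot\V_{K_j}(c)=O(4^{jd})$. Now use \eqref{E:ell}.

(2) If $c$ is small, then $\ell=\ell(K)$ is large, and \eqref{E:ell} gives $\ell(K_j)\ge c_12^j\ell$. Condition \eqref{E:F1} passes to $K_j$. Also, $\#K_j\cdot\V_{K_j}(c_0)<C4^{jd}e^{c\ell}$. For small $c$ this is at most $e^{c_0c_12^j\ell}$ for all $j$.

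(3) We may assume that $G$ is non-trivial. The hypothesis gives $\ell\ge7$, so there is an integer $m$ with $\ell/3\le m<\ell/2$. A ball of radius $m$ meets each orbit at most once. Hence a ball of radius $pm$ has at most $(\#K)^p$ elements, and
\[
 \V_K(c)\le\sum_{p\ge0}(\#K)^{p+1}e^{-cpm}\le2\,\#K.
\]
Thus $\#K\cdot\V_K(c)\le(\#K)^3<e^{c\ell}$.
\end{proof}

\subsection{The Whitney pairing}
Let $\D$ be the complex of $L^2$-forms on $|K|$ whose weak differential is in $L^2$. It is invariant under bi-Lipschitz maps, cf.\ \cite{Te}. Stokes' formula holds for the product of two forms in $\D$, as one sees by using a partition of unity and mollifying in charts. Therefore $\n^*=\Gamma\n\Gamma$, including the domains. The operator $\Upsilon$, equal to $(-1)^k\,i\Gamma$ on $k$-forms, is a self-adjoint involution, and $\Upsilon\n=-\n^*\Upsilon$.

The Whitney map sends an alternating $k$-cochain $x$ to the form
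\[
 Wx=\sum_{(v_0,\dots,v_k)}x(v_0,\dots,v_k)\,\mu_{v_0}\,\n\mu_{v_1}\wedge\dots\wedge\n\mu_{v_k}.
\]
It is a bounded chain map $\ell^2C^\bu(K)\to\D$, where the simplices form an orthonormal basis of $\ell^2C^\bu(K)$. Put $S_K=W^*\Upsilon W$. For $x$ of even degree $k$,
\begin{equation}\label{E:pairing}
 \langle S_Kx,y\rangle=i^{\,r+k+1}\int Wx\wedge\overline{Wy}.
\end{equation}
So $S_K$ does not depend on the metric used to define it. Evaluating the integral gives the entries \eqref{E:S}, cf.\ \cite[\S5]{Wi}.

Let $C^\bu(K,\alpha)$ be the finite dimensional complex of invariant $\CC^n$-valued cochains. If $K$ is a triangulation of $X$, then $W$ induces the canonical isomorphism of its cohomology with $H^\bu(M,E_\alpha)$, cf.\ the proof of Lemma~\ref{L:Whitney}. Let $F_K(\alpha):C^\even(K,\alpha)\to C^\odd(K,\alpha)$ be the map induced by $\partial+\partial^*+S_K$.

\begin{Def}
If $F_K(\alpha)$ is invertible, we set
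\[
 \rho_K(\alpha)=\phi\big([F_K(\alpha)]\big)\in\Det\big(H^\bu(M,E_\alpha)\big).
\]
We write $\rho_K(\alpha,\beta)=\rho_K(\alpha)\otimes\rho_K(\beta)^{-1}$.
\end{Def}

\section{Controlled Complexes with Duality}

In this section we show that a homotopy equivalence which respects Poincar\'e duality preserves the relative torsion up to an exponentially small error.

\subsection{Controlled operators}
To obtain uniform constants we work with a {\em family}, that is, an indexed set of $G$-complexes of dimension $d$ and of bounded valence. The group may vary with the member. A {\em module} assigns to each member a Hilbert space $\HH=\bigoplus_\sigma\HH_\sigma$ with a unitary action of $G$ such that $\gamma\HH_\sigma=\HH_{\gamma\sigma}$. An {\em operator} assigns to each member an equivariant linear map, with blocks $A_{\sigma\tau}$. The words bounded, invertible, acyclic and quasi-isomorphism refer to the Hilbert direct sum over all members. Cohomology means kernel modulo image, without taking closures.

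Put $\|A\|_a=\sup\|e^\psi Ae^{-\psi}\|$, where the supremum is over all members and all bounded real $a$-Lipschitz functions $\psi$ on the set of simplices. We call $A$ {\em controlled} if $\|A\|_a<\infty$ for some $a>0$. Sums, products and adjoints of controlled operators are controlled, and
\[
 \|A_{\sigma\tau}\|\le\|A\|_a\,e^{-a\dist(\sigma,\tau)}.
\]
Suppose that $A$ has {\em propagation} at most $R\ge1$, that is, $A_{\sigma\tau}=0$ for $\dist(\sigma,\tau)>R$. Then $A$ is tridiagonal with respect to the sets $\{maR\le\psi<(m+1)aR\}$, $m\in\ZZ$. Hence
\begin{equation}\label{E:prop}
 \|A\|_a\le3e^{2aR}\|A\|.
\end{equation}

The inverse of an invertible controlled operator is controlled, by the argument of Combes and Thomas \cite{CT}. Indeed, the Schwarz lemma gives $\|e^{z\psi}Ae^{-z\psi}-A\|\le2|z|\,\|A\|_a$ for $|z|\le1$. Therefore
\begin{equation}\label{E:inverse}
 \|A^{-1}\|_{a'}\le2\|A^{-1}\|,\qquad a'=\frac a{4\|A\|_a\|A^{-1}\|}.
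\end{equation}

We call an operator {\em traceable} if it is a finite sum of products $A'YA''$ of controlled operators in which the blocks of $Y$ satisfy the trace norm estimate
\begin{equation}\label{E:traceable}
 \|Y_{\sigma\tau}\|_{\tr}\le Ce^{-a\dist(\sigma,\tau)}.
\end{equation}
Here $a,C>0$ are independent of the member.

\subsection{Twisting by a representation}
Let $\HH_\alpha$ be the space of invariant elements of $\prod_\sigma\HH_\sigma\otimes\CC^n$. Choosing orbit representatives, we identify it with the Hilbert space $\bigoplus_{\sigma\bmod G}(\HH_\sigma\otimes\CC^n)^{G_\sigma}$, where $G_\sigma$ is the stabilizer. Suppose that $\|A\|_{2c}<\infty$ and that the member is $c$-fine for $\alpha$. Then the series
\[
 (A_\alpha x)_\sigma=\sum_\tau(A_{\sigma\tau}\otimes1)\,x_\tau
\]
converges absolutely and defines a bounded operator $A_\alpha$. By absolute convergence, $(AA')_\alpha=A_\alpha A'_\alpha$ for two such operators.

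\begin{Lem}\label{L:trace}
Let $Y$ be a traceable endomorphism of a module. There are $c,C>0$ with the following property. If a member $K$ is $c$-fine for two locally equivalent representations $\alpha,\beta$ of dimension $n$, then $Y_\alpha$ and $Y_\beta$ are of trace class, and
\[
 |\Tr Y_\alpha-\Tr Y_\beta|\le Cn\,e^{-c\,\ell(K)}.
\]
\end{Lem}

\begin{proof}
Choose $c$ so that all the exponents $a$ in a presentation of $Y$ are at least $7c$, and put $\V=\V_K(c)$. Multiplying blocks, we get $\|Y_{\sigma\tau}\|_{\tr}\le C\V^2e^{-6c\dist(\sigma,\tau)}$. The block of $Y_\alpha$ between two orbit representatives is
\[
 \frac1{|G_\tau|}\sum_{\gamma\in G}Y_{\sigma,\gamma\tau}\,\gamma\otimes\alpha(\gamma).
\]
This series converges in trace norm, and the same is true for a traceable operator between two different modules. Hence
\[
 \Tr Y_\alpha=\sum_{\sigma\bmod G}\frac1{|G_\sigma|}\sum_{\gamma\in G}\Tr\big(Y_{\sigma,\gamma\sigma}\,\gamma\big)\,\tr\alpha(\gamma).
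\]
In the difference of the two traces only the terms with $\dist(\sigma,\gamma\sigma)\ge\ell(K)$ survive. By \eqref{E:char}, their sum is at most $2Cn\,\#K\,\V^3e^{-4c\,\ell(K)}$. It remains to use \eqref{E:F2}.
\end{proof}

\subsection{Dualities}\label{SS:dual}
We use two standard facts about complexes of Hilbert spaces with a closed densely defined differential $b$. First, such a complex is acyclic if and only if $b+b^*$ is invertible. Secondly, by the closed range theorem, the adjoint of an acyclic complex is acyclic. Applying the second fact to the mapping cone, we see that the adjoint of a bounded quasi-isomorphism is a quasi-isomorphism.

A {\em tame complex} is a module $\HH^\bu$, graded in finitely many degrees, with a controlled differential $b$ such that $bb^*+b^*b-1$ is traceable. A {\em duality} on it is a traceable self-adjoint odd operator $S$ which is a quasi-isomorphism $(\HH,b)\to(\HH,-b^*)$.

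For any self-adjoint chain map $S$, the sum of the differential of its cone and the adjoint of this differential is
\[
 \begin{pmatrix}b+b^*&S\\S&b+b^*\end{pmatrix}.
\]
So $S$ is a quasi-isomorphism if and only if both operators $b+b^*\pm S$ are invertible. This is the criterion of \cite{HR}. Thus, for a duality, $F=(b+b^*+S)|_{\HH^\even}$ has a controlled inverse. If $c$ is small and the member is $c$-fine for $\alpha$, then $F_\alpha$ is invertible, and Subsection~\ref{SS:Fred} applies with $b^\sharp=(b^*)_\alpha$. We put
\[
 \rho(\HH,S)=\rho(b_\alpha,F_\alpha)\otimes\rho(b_\beta,F_\beta)^{-1}.
\]

For two quantities depending on the member and on $(\alpha,\beta)$, we write $x\approx y$ if there are $c,C>0$ with the following property. Whenever a member $K$ is $c$-fine for locally equivalent $\alpha,\beta$ of dimension $n$, both quantities are defined and
\[
 x=e^\delta y,\qquad |\delta|\le Cn\,e^{-c\,\ell(K)}.
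\]
This relation is transitive.

Suppose that $F(s)$, $0\le s\le1$, is a smooth path of invertible controlled operators with traceable derivative, and that all bounds are uniform in $s$. Then
\[
 \det\big(F(0)_\alpha^{-1}F(1)_\alpha\big)=\exp\int_0^1\Tr\big(F(s)^{-1}F'(s)\big)_\alpha\,ds.
\]
By \eqref{E:inverse} and Lemma~\ref{L:trace},
\begin{equation}\label{E:path}
 \det\big(F(0)_\alpha^{-1}F(1)_\alpha\big)\ \approx\ \det\big(F(0)_\beta^{-1}F(1)_\beta\big).
\end{equation}
The paths used below are rational in $s$. For them the uniformity follows from \eqref{E:inverse} and the compactness of $[0,1]$.

\begin{Lem}\label{L:sub}
Let $(\HH_1,b_1)$ and $(\HH_2,b_2)$ be tame complexes, the second of them acyclic. Let $\HH=\HH_1\oplus\HH_2$ carry a differential $b=\left(\begin{smallmatrix}b_1&v\\0&b_2\end{smallmatrix}\right)$ with $v$ traceable, and a duality $S$. Then the compression $S_1$ of $S$ to $\HH_1$ is a duality. If the twisted cohomologies are identified by the inclusion, then $\rho(\HH_1,S_1)\approx\rho(\HH,S)$.
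\end{Lem}

\begin{proof}
The inclusion is a quasi-isomorphism, so $S_1$ is a duality. For $0\le s\le1$ put
\[
 b(s)=\begin{pmatrix}b_1&sv\\0&b_2\end{pmatrix},\qquad e(s)=\begin{pmatrix}1&0\\0&s\end{pmatrix}.
\]
Then $e(s):(\HH,b(s))\to(\HH,b)$ is a chain map. It is the identity on $\HH_1$, so it is a quasi-isomorphism. Hence $e(s)Se(s)$ is a duality for $b(s)$, and
\[
 F(s)=b(s)+b(s)^*+e(s)Se(s)
\]
is invertible. Its derivative is traceable. On the even part, $F(1)$ is the operator $F$ of $(\HH,S)$, and $F(0)=F_1\oplus(b_2+b_2^*)$, where $F_1$ is the operator of $(\HH_1,S_1)$.

The operator $\Delta=b_2b_2^*+b_2^*b_2$ is positive and invertible. Put $\kappa=b_2^*\Delta^{-1}$. The path
\[
 b_2+b_2^*(1-s+s\Delta)^{-1}
\]
joins $b_2+b_2^*$ to $b_2+\kappa$. It consists of invertible operators, since its square is $\Delta(1-s+s\Delta)^{-1}$. Its derivative is traceable, since it contains the factor $1-\Delta$. By \eqref{E:path} and Lemma~\ref{L:Fred}(1), we may therefore replace $F$ by $F_1\oplus(b_2+\kappa)$, up to $\approx$.

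Finally, put $U=\left(\begin{smallmatrix}1&v\kappa\\0&1\end{smallmatrix}\right)$. From $b_1v+vb_2=0$ and $b_2\kappa+\kappa b_2=1$ we get $bU=Ub(0)$. The operator $U$ is unipotent, it is the identity on $\HH_1$, and $U-1$ is traceable. All these identities survive twisting, and $\kappa_\alpha$ contracts $(\HH_2)_\alpha$. The assertion now follows from parts (2) and (3) of Lemma~\ref{L:Fred}.
\end{proof}

\begin{Prop}\label{P:invariance}
Let $(\KK,\partial)$ and $(\HH,b)$ be tame complexes with dualities $S_0$ and $S$, and suppose that the identity of $\KK$ is traceable. Let $\Phi:\KK\to\HH$ be a controlled quasi-isomorphism such that
\[
 S_0-\Phi^*S\Phi=E\partial-\partial^*E
\]
for a bounded operator $E$. Then $\Phi_*\rho(\KK,S_0)\approx\rho(\HH,S)$.
\end{Prop}

\begin{proof}
Every operator on the segment from $S_0$ to $\Phi^*S\Phi$ is chain homotopic to $S_0$, so it is a duality. By \eqref{E:path} we may assume that $S_0=\Phi^*S\Phi$.

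Consider the mapping cylinder $\KK^k\oplus\KK^{k+1}\oplus\HH^k$, with the differential
\[
 (x,y,z)\mapsto(\partial x-y,\ -\partial y,\ bz+\Phi y).
\]
Its first and third summands are subcomplexes. The corresponding quotients are, up to sign, the cones of $\Phi$ and of the identity of $\KK$, so they are acyclic. Every controlled operator to or from $\KK$ is traceable. Hence all these complexes are tame, and the off-diagonal parts of the differential are traceable.

The chain map $p(x,y,z)=\Phi x+z$ is a left inverse of the inclusion of $\HH$, so it is a quasi-isomorphism. Therefore $p^*Sp$ is a duality on the cylinder. Its compressions to the two subcomplexes are $\Phi^*S\Phi$ and $S$. Apply Lemma~\ref{L:sub} to both inclusions. Since $p$ restricts to $\Phi$ on $\KK$, the resulting isomorphism of twisted cohomologies is induced by $\Phi$.
\end{proof}

The complex $\ell^2C^\bu(K)$ is a module with one-dimensional blocks. The operators $\partial$ and $S_K$ are bounded and have propagation at most 1. So the complex is tame and its identity is traceable. The first part of the next lemma is a version of the $L^2$ de Rham theorem of Dodziuk \cite{Do}.

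\begin{Lem}\label{L:Whitney}
For every family, $W:\ell^2C^\bu(K)\to\D$ is a quasi-isomorphism and $S_K$ is a duality.
\end{Lem}

\begin{proof}
We use Weil's double complex for the covering by the open stars of the vertices. Its term of bidegree $(p,q)$ is the $\ell^2$-sum, over the $p$-simplices $\sigma$, of the spaces $\D^q$ of the open stars of $\sigma$.

The barycentric coordinates form a partition of unity with bounded gradients. If $\omega$ belongs to $\D$ on the star of $v$, then $\mu_v\omega$ can be extended by zero, because it is the limit of $\max(\mu_v-\epsilon,0)\,\omega$ in the graph norm. So the usual contraction in the \v Cech direction is bounded, and the rows augmented by $\D$ are exact.

Each open star is the interior of a PL ball, and only finitely many combinatorial types occur. So the stars are uniformly bi-Lipschitz to a Euclidean ball. On a ball the Poincar\'e lemma holds with an $L^2$-bounded homotopy \cite{IL}. Hence the columns augmented by $\ell^2C^\bu(K)$ are exact. It follows that $\ell^2C^\bu(K)$ and $\D$ have isomorphic cohomology. By the collating formula \cite[\S9]{BT}, the isomorphism is induced by $W$, up to a sign depending on the degree. The same argument applies to invariant $\CC^n$-valued cochains and forms, after averaging over the stabilizers.

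Finally, $\Upsilon$ is an isomorphism from $(\D,\n)$ onto the complex with differential $-\n^*$, and $W^*$ is a quasi-isomorphism by Subsection~\ref{SS:dual}. So $S_K=W^*\Upsilon W$ is a quasi-isomorphism.
\end{proof}

\section{Comparison between the Analytic and the Combinatorial Torsions}

In this section we prove the main result of the paper.

\begin{Thm}\label{T:main}
Let $K$ be a triangulation of $X$, and let $\alpha,\beta$ be locally equivalent representations of $G$ of dimension $n$.
\begin{enumerate}
\item For all large $j$ the maps $F_{K_j}(\alpha)$ and $F_{K_j}(\beta)$ are invertible, and
\[
 \rat(\alpha,\beta)=\lim_{j\to\infty}\rho_{K_j}(\alpha,\beta).
\]
\item For every $N$ there are $c,C>0$, depending only on $d$ and $N$, with the following property. If $K$ has valence at most $N$ and is $c$-fine for $\alpha$ and $\beta$, then $F_K(\alpha)$ and $F_K(\beta)$ are invertible, and
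\[
 \rat(\alpha,\beta)=e^\delta\,\rho_K(\alpha,\beta),\qquad|\delta|\le Cn\,e^{-c\,\ell(K)}.
\]
\end{enumerate}
In particular, $\rat(\alpha,\beta)$ does not depend on the metric.
\end{Thm}

\begin{Cor}\label{C:main}
In the manifold case, put $\omega_n=\rat(\one_n)/\rtt(\one_n)$. Then $\omega_n^4=1$, and \eqref{E:limit} holds for every smooth triangulation, locally uniformly in $\alpha$. The estimate \eqref{E:error} holds under the assumptions stated in the introduction.
\end{Cor}

We first construct a tame model of the de Rham complex and compute the limit of its torsion. The theorem is then proved in Subsection~\ref{SS:proof}, and the corollary in Subsection~\ref{SS:trivial}.

\subsection{The de Rham family}
For $0<t\le1$ give $X$ the metric $g_t=t^{-2}g$ and the triangulation $K_j$, where $2^{-j-1}<t\le2^{-j}$. This is a family indexed by $t$, and the maps $|K_j|\to(X,g_t)$ are uniformly bi-Lipschitz. Let $\HH$ be the module of $L^2$-forms on $(X,g_t)$, with one block for each $d$-simplex. Then $\HH_\alpha$ is the $L^2$-completion of $\Omega^\bu(M,E_\alpha)$. By Lemma~\ref{L:fine}(1), for any $c>0$ the members with small $t$ are $c$-fine for $\alpha$ and $\beta$.

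Let $\Gamma_t$ and $\B_t$ correspond to $g_t$. On $k$-forms, $\Gamma_t=t^{2k-d}\Gamma$. Hence $\B_t$ is conjugate to $t\B$ by a map which is scalar in each degree. So the decomposition \eqref{E:Hodge} does not depend on $t$, and the eigenvalues of $\B^\pm_\alpha$ are multiplied by $t$. We keep the notation $\Omega_\pm$ for the $L^2$-closures.

We call a function $f$ {\em admissible} if it is holomorphic near the strip $|\IM x|\le1$, and $f(x)$ and $x^2f'(x)$ are bounded on this strip.

\begin{Lem}\label{L:calculus}
Let $f$ be admissible. Then the operator $f(\B_t)$ on $\HH$ is controlled. For small $t$, the operator $f(\B_t)_\alpha$ commutes with $\n$, preserves \eqref{E:Hodge}, and acts on each generalized eigenspace of $\B_{t,\alpha}$ as $f(\B_{t,\alpha})$.

If, in addition, $f$ decreases rapidly in the strip, then $f(\B_t)$ is traceable. In this case the generalized eigenspaces of $f(\B_t)_\alpha$ with non-zero eigenvalues are spanned by generalized eigenvectors of $\B_{t,\alpha}$.
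\end{Lem}

\begin{proof}
We use finite propagation speed, as in \cite{CGT}. The operator $e^{iy\B_t}$ has propagation at most $C(1+|y|)$. By \eqref{E:prop}, $\|e^{iy\B_t}\|_a\le Ce^{|y|/2}$ for small $a$. Shifting the contour in the Fourier transform of $f'$, we get $\hat f(y)=O(e^{-|y|})$ for $|y|\ge1$. So $f=f_0+f_1$, where $f_0$ is bounded and has compactly supported Fourier transform, and $\hat f_1(y)=O(e^{-|y|})$ for all $y$. The operator $f_0(\B_t)$ is bounded and has bounded propagation. The operator $f_1(\B_t)$ is controlled by the Fourier inversion formula.

The Fourier transform of $\tilde f(x)=f(x)/(4+x^2)$ is $O(e^{-|y|})$ for all $y$. By finite propagation, $(e^{iy\B_t})_\alpha=e^{iy\B_{t,\alpha}}$. So $\tilde f(\B_t)_\alpha$ is the absolutely convergent Fourier integral of the group $e^{iy\B_{t,\alpha}}$. The series defining the twisted operators converge locally in $L^2$. Hence, in the sense of distributions,
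\[
 f(\B_t)_\alpha=(4+\B_{t,\alpha}^2)\,\tilde f(\B_t)_\alpha.
\]
For small $t$ the spectrum of $\B_{t,\alpha}$ lies inside the strip, and the second assertion follows.

Suppose that $f$ decreases rapidly. The metrics $g_t$ have uniformly bounded geometry. By elliptic regularity, $f(\B_t)$ maps $L^2$ to the Sobolev space $H^{4d}$ of any ball of fixed radius, with a uniform bound. So the $m$-th singular value of $f(\B_t)_{\sigma\tau}$ is at most
\[
 C\min\big(m^{-4},\,e^{-a\dist(\sigma,\tau)}\big)\le Cm^{-2}e^{-a\dist(\sigma,\tau)/2}.
\]
This proves \eqref{E:traceable}. In particular $f(\B_t)_\alpha$ is compact. Its generalized eigenspaces with non-zero eigenvalues are finite dimensional and invariant under $e^{iy\B_{t,\alpha}}$, which gives the last assertion.
\end{proof}

By Lidskii's theorem, we can therefore compute the traces and the Fredholm determinants below from the eigenvalues of $\B_\alpha$.

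\subsection{A tame model of the de Rham complex}
Put
\[
 \varphi(x)=\Big(\frac{1-e^{-x^2}}{x^2}\Big)^{1/2},\qquad u(x)=x\varphi(x)+ie^{-x^2/2},\qquad w(x)=\frac{x\varphi(x)}{u(x)},
\]
with $\varphi(0)=1$. The function $\varphi$ is even, holomorphic and without zeros on the union of the strip $|\IM x|<\sqrt\pi$ and the sectors $|\IM x|<|\RE x|$. Since $u(x)u(-x)=-1$, the function $u$ has no zeros there either, and
\[
 w(x)=1-e^{-x^2}-ix\varphi(x)e^{-x^2/2},\qquad w(-x)=x\varphi(x)u(x).
\]
The functions $\varphi$, $x\varphi$, $u^{\pm1}$ and $w$ are admissible. The function $w-1$ decreases rapidly, and $w(x)=x/i+O(x^2)$ near zero.

Using the metric $g_t$, define operators on $\HH$ by
\[
 b=\n\varphi(\B_t),\qquad S=\Upsilon e^{-\B_t^2/2},\qquad J=\varphi(\B_t)^k\ \text{ on $k$-forms}.
\]
The differential $b$ is the part of degree $+1$ of $\Gamma_t\B_t\varphi(\B_t)$, so it is controlled. We have $bb^*+b^*b=1-e^{-\B_t^2}$, $Sb=-b^*S$ and $(b+b^*\pm S)^2=1$. Thus $(\HH,b)$ is a tame complex and $S$ is a duality. The associated operator on even forms is $F=\Gamma_tu(\B_t)$.

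\begin{Lem}\label{L:model}
The map $\Phi=JW$ satisfies the assumptions of Proposition~\ref{P:invariance}, with $\KK=\ell^2C^\bu(K_j)$ and $S_0=S_{K_j}$.
\end{Lem}

\begin{proof}
Both $J$ and $W$ are controlled, and $J:(\D,\n)\to(\HH,b)$ is a chain map. The operator equal to $\varphi(\B_t)^{-k}e^{-\B_t^2}$ on $k$-forms is a chain map in the opposite direction. Both compositions are equal to $e^{-\B_t^2}$. They are homotopic to the identity, by means of $b^*$ on $\HH$ and of $\n^*\varphi(\B_t)^2$ on $\D$. Together with Lemma~\ref{L:Whitney}, this shows that $\Phi$ is a quasi-isomorphism.

Write $1-\varphi(x)^de^{-x^2/2}=x^2f(x)$. Then
\[
 S_{K_j}-\Phi^*S\Phi=W^*\Upsilon(\n\n^*+\n^*\n)f(\B_t)W=E\partial-\partial^*E,
\]
where $E=W^*\Upsilon\n^*f(\B_t)W$ is bounded.
\end{proof}

Let $\nu_\alpha$ be the integer \eqref{E:nu} of the complex $Z_\alpha^\bu$, and put
\[
 P_\alpha(t)=\prod_{\lambda\in\spec\B_\alpha^+}w(t\lambda)\prod_{\lambda\in\spec(-\B_\alpha^-)}w(t\lambda)^{-1}.
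\]

\begin{Lem}\label{L:compute}
For small $t$,
\[
 \rho(b_\alpha,F_\alpha)=(t/i)^{\nu_\alpha}\,P_\alpha(t)\cdot J_*\,\phi_{Z_\alpha}(c_\Gamma).
\]
\end{Lem}

\begin{proof}
We omit the subscript $\alpha$ on operators. Both $b$ and $F$ respect the decomposition into $Z_\alpha$ and $\Omega_+\oplus\Omega_-$. For small $t$ we have $e^{-t^2\lambda^2}\ne1$ for all eigenvalues $\lambda\ne0$. So on the second summand we can use the splitting $\kappa=b^\sharp(1-e^{-\B_t^2})^{-1}$. Then $\Gamma_tT$ is equal to $\B_t\varphi(\B_t)$ on $\Omega_+^\even$ and to $(\B_t\varphi(\B_t))^{-1}$ on $\Omega_-^\even$. Hence $F^{-1}T$ is equal to $w(\B_t)$ and to $w(-\B_t)^{-1}$ on these two spaces. Its determinant is $P_\alpha(t)$.

On $Z_\alpha$ the operator $\B_t$ is nilpotent. So $J:(Z_\alpha,\n)\to(Z_\alpha,b)$ is a unipotent isomorphism, and $F$ is the product of $i\Gamma_t$ and a unipotent operator. By Lemma~\ref{L:Fred}, this summand contributes $J_*\phi_{Z_\alpha}([i\Gamma_t])$. Finally, $[i\Gamma_t]=t^{\nu_\alpha}[i\Gamma]=(t/i)^{\nu_\alpha}c_\Gamma$ by Lemma~\ref{L:sign}.
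\end{proof}

\begin{Lem}\label{L:zeta}
Put $\zeta=\zeta_\alpha-\zeta_\beta$, $\nu=\nu_\alpha-\nu_\beta$ and $P=P_\alpha/P_\beta$. Then $\zeta$ extends holomorphically to $\RE s>-1$, and
\[
 \lim_{t\to0}\,(t/i)^\nu P(t)=e^{-\zeta'(0)}.
\]
\end{Lem}

\begin{proof}
Write $\zeta(s)=\sum\epsilon_\lambda\lambda^{-s}$ with $\epsilon_\lambda=\pm1$, so that $P(t)=\prod w(t\lambda)^{\epsilon_\lambda}$. Let $f$ be admissible and rapidly decreasing, with even part $f_0$ and odd part $f_1$. Consider the traceable operator
\[
 Y=f_1(\B_t)\big|_{\HH^\even}+\sum_k(-1)^{k+1}k\,f_0(\B_t)\big|_{\HH^k}.
\]
The differential identifies the generalized eigenspaces of $\B_\alpha^2$ in $\Omega_+^k$ with those in $\Omega_-^{k+1}$. Hence
\[
 \Tr Y_\alpha=\sum_{\lambda\in\spec\B^+_\alpha}f(t\lambda)-\sum_{\lambda\in\spec(-\B^-_\alpha)}f(t\lambda)+\nu_\alpha f(0).
\]
By Lemmas~\ref{L:trace} and \ref{L:fine}(1), the difference $\Tr Y_\alpha-\Tr Y_\beta$ is exponentially small in $1/t$. In particular,
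\begin{equation}\label{E:local}
 \sum\epsilon_\lambda f(t\lambda)=-\nu f(0)+O(t),\qquad t\to0.
\end{equation}

Suppose that we delete one eigenvalue $\lambda$ and replace $\nu$ by $\nu+\epsilon_\lambda$. This preserves \eqref{E:local}. It also replaces the assertion of the lemma by an equivalent one, since $w(t\lambda)=t\lambda/i+O(t^2)$. After finitely many such steps we may assume that every $\arg\lambda$ is within $\pi/8$ of $0$ or of $\pi$. Then
\begin{equation}\label{E:xi}
 \zeta(s)=\xi_+(s)+e^{-i\pi s}\xi_-(s),\qquad \xi_\pm(s)=\sum_{\pm\RE\lambda>0}\epsilon_\lambda(\pm\lambda)^{-s}.
\end{equation}
Suppose that $f$ is also holomorphic and rapidly decreasing in these two sectors. Rotating the contours, we obtain for large $\RE s$
\begin{equation}\label{E:Mellin}
 \int_0^\infty t^{s-1}\sum\epsilon_\lambda f(t\lambda)\,dt=\sum_\pm\xi_\pm(s)\int_0^\infty t^{s-1}f(\pm t)\,dt.
\end{equation}
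By \eqref{E:local}, the left hand side is the sum of $-\nu f(0)/s$ and a function holomorphic for $\RE s>-1$. Taking $f=e^{-x^2}$ and $f=xe^{-x^2}$, we conclude that $\xi_+$ and $\xi_-$ are holomorphic for $\RE s>-1$, and that $\xi_+(0)+\xi_-(0)=-\nu$.

Now take $f=xw'(x)/w(x)$, so that $f(0)=1$. We use the following elementary fact. Suppose that $h$ and $h'$ decrease rapidly at infinity, and that $th'(t)=a+O(t)$ at zero. Then $h_0=\lim_{t\to0}(h(t)-a\log t)$ exists, and
\[
 \int_0^\infty t^sh'(t)\,dt=\frac as-h_0+O(s).
\]
For $h(t)=\log w(\pm t)$ we have $a=1$ and $h_0=\mp i\pi/2$, because $\RE w(x)>0$ for real $x\ne0$. For $h(t)=\log P(t)$ we have $a=-\nu$, by \eqref{E:local}, and $e^{h_0}=\lim t^\nu P(t)$. For the latter $h_0$, the constant terms at $s=0$ in \eqref{E:Mellin} give
\[
 -h_0=\xi_+'(0)+\xi_-'(0)+\frac{i\pi}2\big(\xi_+(0)-\xi_-(0)\big)=\zeta'(0)-\frac{i\pi\nu}2.\qedhere
\]
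\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof}
By Lemma~\ref{L:Fred}(4), the relative torsion of $(\ell^2C^\bu(K_j),S_{K_j})$ is $\rho_{K_j}(\alpha,\beta)$. Apply Proposition~\ref{P:invariance} to the map of Lemma~\ref{L:model}, and use Lemma~\ref{L:compute}. For $t=2^{-j}$ and large $j$ we obtain
\[
 \rho_{K_j}(\alpha,\beta)=e^{\delta_j}\,(t/i)^\nu P(t)\cdot\phi_{Z_\alpha}(c_\Gamma)\otimes\phi_{Z_\beta}(c_\Gamma)^{-1},\qquad\delta_j\to0.
\]
Part (1) now follows from Lemma~\ref{L:zeta}.

For part (2), consider the family indexed by all pairs $(K,j)$, where $j\ge0$ and $K$ runs through the isomorphism classes of $G$-complexes of dimension $d$ and valence at most $N$, for all groups $G$. The member with index $(K,j)$ is $K_j$. We regard $\ell^2C^\bu(K_{j+1})$ as a module over $K_j$ by grouping the simplices according to their carriers. By Lemma~\ref{L:Whitney}, it is a tame complex with the duality $S_{K_{j+1}}$.

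On a simplex, the Whitney forms are exactly the sums of a constant form and the contraction of a constant form with the position vector, cf.\ \cite[\S\S3--4]{AFW}. This description is preserved by restriction to a smaller simplex. So a Whitney form of $K_j$ is a Whitney form of $K_{j+1}$. Thus $W_{K_j}=W_{K_{j+1}}\Phi$, where $(\Phi x)(\sigma')=\int_{\sigma'}W_{K_j}x$. The chain map $\Phi$ is bounded and has propagation at most 1. It is a quasi-isomorphism by Lemma~\ref{L:Whitney}, and $\Phi^*S_{K_{j+1}}\Phi=S_{K_j}$ by \eqref{E:pairing}.

Proposition~\ref{P:invariance} now gives $c_0,C_0>0$, depending only on $d$ and $N$, such that both sides of
\[
 \rho_{K_{j+1}}(\alpha,\beta)=e^{\delta_j}\rho_{K_j}(\alpha,\beta),\qquad|\delta_j|\le C_0n\,e^{-c_0\ell(K_j)},
\]
are defined, and this relation holds, whenever $K_j$ is $c_0$-fine for $\alpha$ and $\beta$. Choose $c\le c_0c_1$ as in Lemma~\ref{L:fine}(2). If $K$ is $c$-fine, then the relation holds for all $j\ge0$, and
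\[
 \sum_j|\delta_j|\le C_0n\sum_je^{-c2^j\ell(K)}\le Cn\,e^{-c\,\ell(K)}.
\]
Together with part (1), this proves part (2). \hfill$\square$

\subsection{Proof of Corollary~\ref{C:main}}\label{SS:trivial}
Following \cite[\S3]{BK3}, the Farber-Turaev torsion is the image under $\phi$ of the element given by lifts of the simplices which represent $\varepsilon$. The orientation $\mathfrak o$ fixes a sign which is the same for all $\alpha\in\Rep$. Therefore
\[
 \rho_K(\alpha)=\pm\,\rtt(\alpha)/\det F_K(\alpha),
\]
with a sign independent of $\alpha$. So Theorem~\ref{T:main}(1) with $\beta=\one_n$ gives \eqref{E:limit}. The convergence is locally uniform, by Theorem~\ref{T:main}(2) applied to $K_j$ and by Lemma~\ref{L:fine}(1). The estimate \eqref{E:error} follows from Theorem~\ref{T:main}(2) and Lemma~\ref{L:fine}(3), after decreasing $c$.

It remains to find $\omega_n$. Decompose $\zeta_{\one_n}$ as in \eqref{E:xi}, and put $\nu=\nu_{\one_n}$. In odd dimension the heat expansion has no constant term, so $\xi_+(0)+\xi_-(0)=-\nu$. By definition, $\xi_+(0)-\xi_-(0)=2n\eta_\triv$. Substituting into \eqref{E:rat}, we see that $\rat(\one_n)$ is a positive multiple of $i^{-\nu}c_\Gamma=[i\Gamma]$, where $\Gamma$ acts on harmonic forms.

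Choose any Hermitian products on the spaces $H^k(M,\CC^n)$, and define $\Theta:H^\even\to H^\odd$ by
\[
 \langle\Theta x,y\rangle=i^{\,r+k+1}\,(x\cup\bar y)[M],\qquad x\in H^k(M,\CC^n).
\]
A change of the products multiplies $[\Theta]$ by a positive number, and for the $L^2$-products $\Theta=i\Gamma$. Moreover, $|\omega_n|=1$ by the Cheeger-M\"uller theorem for the trivial representation, cf.\ \cite[Th.~5.11]{BK3}. Hence
\begin{equation}\label{E:omega}
 \omega_n=\frac{[\Theta]/\rtt(\one_n)}{\big|\,[\Theta]/\rtt(\one_n)\,\big|}.
\end{equation}
The element $\rtt(\one_n)$ is real, and $[\Theta]$ is a real element multiplied by a power of $i$. So $\omega_n^4=1$. \hfill$\square$

\section{Applications and Sharpness}

In this section we consider only the manifold case. We give two applications of Theorem~\ref{T:main} and then show that the limit in it cannot be avoided.

\begin{Thm}\label{T:top}
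Let $h:M'\to M$ be an orientation preserving homeomorphism between closed oriented smooth manifolds of odd dimension. Then $h^*\rat(\alpha)=\rat(h^*\alpha)$ for every $\alpha\in\Rep$.
\end{Thm}

\begin{proof}
We argue as Sullivan and Teleman \cite{ST} did for the Pontrjagin classes. In dimensions other than 4, every homeomorphism between closed Lipschitz manifolds is a uniform limit of bi-Lipschitz homeomorphisms \cite{Su,TV}. The assertion depends only on the homotopy class of $h$, so we may assume that $h$ is bi-Lipschitz. A smooth triangulation of $M'$ is then a triangulation of both manifolds in our sense. By Theorem~\ref{T:main}(1), $h^*$ preserves $\rat(\alpha,\one_n)$.

By Subsection~\ref{SS:trivial}, $\rat(\one_n)$ is determined by the intersection form and by the element $\pm\rtt(\one_n)$. The latter is the torsion of the integral cochain complex, which is a homotopy invariant. So $h^*$ also preserves $\rat(\one_n)$.
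\end{proof}

\begin{Cor}
Let $M$ be a closed oriented hyperbolic 3-manifold, and let $\alpha:\pi_1(M)\to SL_2(\CC)$ be a lift of its holonomy. Then \eqref{E:vol} holds for every smooth triangulation of $M$.
\end{Cor}

\begin{proof}
Since $\alpha$ is unimodular, the absolute value of \eqref{E:BK} is $r_{\mathcal C}=e^{\pi\IM\eta_\alpha}$, cf.\ \cite[\S5]{BK3}. Here $\eta_\alpha$ is the reduced $\eta$-invariant of $\B_\alpha$ on even forms. By \eqref{E:limit}, it is enough to show that $\IM\eta_\alpha=\pm\Vol(M)/2\pi^2$.

The bundle $E_\alpha$ is a spinor bundle, and its flat connection is $\n^u+a$. Here $\n^u$ is the unitary spin connection and $a=\pm\frac12\sum\sigma_ke^k$, where $\sigma_k$ are the Pauli matrices and $e^k$ is an orthonormal coframe. The connection $\n^u+sa$ has curvature $(s^2-1)a^2$. So the transgression of $\operatorname{ch}_2$ along this path is
\[
 CS=-\frac1{4\pi^2}\int_0^1(s^2-1)\tr(a^3)\,ds=\frac{\tr(a^3)}{6\pi^2}=\pm\frac i{4\pi^2}\,e^1\wedge e^2\wedge e^3.
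\]
Up to sign, the odd signature operator on even forms is the Dirac operator twisted by the tensor product of $E_\alpha$ and the spinor bundle, which has rank two. By Gilkey's variation formula for arbitrary connections \cite{Gi,MZ}, its reduced $\eta$-invariant changes along the path by $\pm2\int_MCS$ modulo $\ZZ$. At $s=0$ the invariant is real, and the claim follows.
\end{proof}

\subsection{The rate of convergence}
Let $K$ be a circle with $m$ edges, so that $\ell(K)=m$. Let $\alpha$ be one-dimensional, so that the invariant $0$-cochains are the sequences with $x_{p+m}=zx_p$, for some $z\ne0$. On the edge $[p,p+1]$ the cochain $F_Kx$ takes the value $\frac12x_{p+1}-\frac32x_p$. With the lifts $p$ and $[p,p+1]$, $0\le p<m$, we get
\[
 \frac{\det F_K(\one_1)}{\det F_K(\alpha)}=\frac{1-3^{-m}}{1-3^{-m}z}.
\]
Thus for $z\ne1$ the error in \eqref{E:error} is exactly of order $3^{-\ell(K)}$.

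\begin{Prop}\label{P:nofinite}
Let $M$ be the circle bundle of Euler number one over the 2-torus. There are no square matrices $A_1,A_2$ over $\CC[\pi_1(M)]$ such that
\[
 \det\alpha(A_2)\ne0\qquad\text{and}\qquad\frac{\rat(\alpha)}{\rtt(\alpha)}=\omega_n\,\frac{\det\alpha(A_1)}{\det\alpha(A_2)}
\]
for all $n$ and all acyclic unitary representations $\alpha$ of dimension $n$.
\end{Prop}

\begin{proof}
Suppose that such matrices exist. Fix a metric on $M$. Let $\mathbf k\subset\CC$ be the field generated by $i$, by $e^{4\pi i\eta_\triv}$, and by the coefficients of $A_1,A_2$ and their conjugates. It is finitely generated, so its algebraic elements form a number field. Choose a prime $p>3$ which is unramified in this number field. Then for each $m$ prime to $p$ there is an automorphism $\sigma_m$ of $\mathbf k(e^{2\pi i/p})$ over $\mathbf k$ which raises $p$-th roots of unity to the $m$-th power.

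Let $M_p\to M$ be the pull-back of a connected $p$-fold covering of the torus. The manifold $M_p$ bounds a disc bundle $Y$ of Euler number $p$, and $H_1(M_p,\ZZ)=\ZZ^2\oplus\ZZ/p$. Let $L\to Y$ be the pull-back of a line bundle of degree one on the base. Its restriction to $M_p$ has order $p$. So this restriction carries a flat connection whose monodromy $\chi$ takes values in the $p$-th roots of unity and is non-trivial on the fibre.

For $m$ prime to $p$, let $\alpha_m$ be the representation of $\pi_1(M)$ induced from $\chi^m$. It is unitary. It is acyclic, because $\chi^m$ is non-trivial on the fibre. In the standard monomial bases, $\sigma_l\alpha_m=\alpha_{lm}$ and $\overline{\alpha_m}=\alpha_{-m}$. For acyclic unitary $\alpha$, the phase of $\rat(\alpha)$ is $-\pi(\eta_\alpha-n\eta_\triv)$, cf.\ \cite[\S6]{BK3}. Therefore
\[
 q_m:=e^{-4\pi i\eta_{\alpha_m}}=e^{-4\pi ip\,\eta_\triv}\Big(\rat(\alpha_m)\big/\,\overline{\rat(\alpha_m)}\Big)^2.
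\]
The Farber-Turaev torsion is a rational function over $\QQ$ of the entries of the representation. So our assumption implies that $\sigma_l(q_m)=q_{lm}$.

On the other hand, $\eta_{\alpha_m}$ is the $\eta$-invariant of $(M_p,\chi^m)$. Extend the flat connection to a unitary connection on $L$ which is flat near the boundary. Then $\int_Yc_1(L)^2=\pm1/p$. The Atiyah-Patodi-Singer theorem \cite{APS} for the signature operator on $Y$ twisted by $L^m$ gives
\[
 2\eta_{\alpha_m}\equiv\pm\int_Y\Big(2m^2c_1(L)^2+\frac13p_1(Y)\Big)\pmod\ZZ.
\]
Hence $q_m=q\,z^{m^2}$, where $q$ does not depend on $m$ and $z$ is a primitive $p$-th root of unity. So $q_2/q_1=z^3$ and $q_4/q_2=z^{12}$. But $q_4/q_2=\sigma_2(q_2/q_1)=z^6$. This is impossible for $p>3$.
\end{proof}

\end{document}
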